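\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\la}{\lessapprox}
\newcommand{\ga}{\gtrapprox}
\newcommand{\Leb}{\mathrm{Leb}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\spt}{spt}
\def\dH{\dim_{\mathcal{H}}}

\title[Polynomial Szemer\'edi on the line and the torus]{Polynomial Szemer\'edi for sets with large Hausdorff dimension on the line and the torus}
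\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P_1,\dots,P_k\in\RR[y]$ have zero constant terms, and let $P_0=0$. We prove that if the differences $P_i-P_j$ vanish at the origin to $k$ distinct orders, then every Borel set $E\subset\RR$ with Hausdorff dimension close enough to one contains $x,x+P_1(y),\dots,x+P_k(y)$ for some $y\neq0$. This includes $x,x+y,\dots,x+y^k$ for every $k$. It requires no periodicity, Fourier decay or lower bound on Hausdorff content, and no weaker condition on the orders of vanishing suffices. On the torus, we show that large dimension forces such a progression of distinct points if and only if the polynomials are linearly independent. This removes the distinct degree hypothesis from a theorem of Hong. Both results rest on smoothing inequalities that are uniform in the scale.
\end{abstract}

\maketitle

\section{Introduction}

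\subsection{Polynomial Szemer\'edi theorem}
By a theorem of Bergelson and Leibman \cite{BL96}, a set of integers with positive upper density contains a progression
\begin{equation}\label{prog}
x,\ x+P_1(y),\ \dots,\ x+P_k(y)
\end{equation}
with $y\ne0$ whenever the $P_i$ are integer polynomials without constant terms. We study these configurations in sets of real numbers whose Hausdorff dimension is close to one. Throughout, $\cP=\{P_1,\dots,P_k\}$ is a family of distinct nonzero real polynomials with zero constant terms and degrees at most $d$, and $P_0=0$. We call \eqref{prog} a \emph{$\cP$-progression}. It is \emph{nontrivial} if its $k+1$ points are distinct.

Keleti \cite{K99} showed that a set of dimension one need not contain an arithmetic progression of length three. The positive results of {\L}aba and Pramanik \cite{LP09} and of Fraser, Guo and Pramanik \cite{FGP22} therefore assume Fourier decay as well. Kuca, Orponen and Sahlsten \cite{KOS23} found that dimension alone forces a parabolic two-point pattern in the plane. Their method was applied to three-point patterns on the line by Zhu \cite{Z26} and by Choudhary, Liang and Shen \cite{CLS26}. In the latter work the pattern is found after a dilation that depends on the set.

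Two results are known for longer progressions. Hong \cite{H25} proved that, for polynomials with distinct degrees, every compact subset of $\TT=\RR/\ZZ$ with dimension close to one contains a $\cP$-progression with $y\ne0$. He asked whether long patterns can be found without periodicity. Krause and de Orellana \cite{KdO25} found them on the line for monomials with distinct degrees, and for $k\le3$ polynomials with distinct orders of vanishing. They assume, however, that the Hausdorff content of the set is large in terms of its dimension.

Our first theorem answers Hong's question. Write $\ord P$ for the order of vanishing of $P$ at $0$. The set
\[
\cO(\cP)=\{\ord(P_i-P_j):0\le i<j\le k\}
\]
has at most $k$ elements (see Section \ref{tree}). We call $\cP$ \emph{separated} if it has exactly $k$. This is the case when $P_1,\dots,P_k$ vanish to distinct orders, and also for families such as $\{y,y^2,y+y^3\}$.

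\begin{theorem}\label{Tline}
Let $\cP$ be separated. There is $\eps=\eps(\cP)>0$ such that every Borel set $E\subset\RR$ with $\dH E>1-\eps$ contains nontrivial $\cP$-progressions with $y>0$ arbitrarily small.
\end{theorem}

On the torus we determine exactly which families are forced.

\begin{theorem}\label{Ttorus}
\emph{(a)} Let $P_1,\dots,P_k$ be linearly independent over $\RR$. There is $\eps=\eps(\cP)>0$ such that, for any Borel sets $E_0,\dots,E_k\subset\TT$ of dimension greater than $1-\eps$, there are $x\in\TT$ and $y\in\RR$ with $x+P_i(y)\in E_i$ for all $i$. In particular, every Borel set of dimension greater than $1-\eps$ contains a nontrivial $\cP$-progression.

\emph{(b)} If $P_1,\dots,P_k$ are linearly dependent, then some compact subset of $\TT$ of dimension one contains no nontrivial $\cP$-progression.
\end{theorem}

Part (b) follows quickly from a theorem of M\'ath\'e \cite{Ma17}. The new content is part (a).

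\subsection{Sobolev smoothing inequality}
For a scale $\ell>0$ and an interval $J\subset[0,1]$, put
\[
\Lambda_{\ell,J}(f_0,\dots,f_k)=\int_J\int_\TT\prod_{i=0}^kf_i(x+P_i(\ell t))\,dx\,dt .
\]
We express smoothing as H\"older continuity under the translations $\tau_wf=f(\cdot+w)$.

\begin{theorem}\label{Tsmooth}
Let $f_0,\dots,f_k$ be $1$-bounded, let $w_0,\dots,w_k\in\RR$, and set
\[
\mathcal E=\big|\Lambda_{\ell,J}(\tau_{w_0}f_0,\dots,\tau_{w_k}f_k)-\Lambda_{\ell,J}(f_0,\dots,f_k)\big| .
\]
The following hold for some $\sigma=\sigma(\cP)\in(0,1]$, with constants depending only on $\cP$.

\emph{(a)} If $P_1,\dots,P_k$ are linearly independent and $\ell\ge1$, then $\mathcal E\lesssim\max_i|w_i|^\sigma$.

\emph{(b)} If $\cP$ is separated and $\ell\le1$, then $\mathcal E\lesssim\max_{i\ne j}\big(|w_i-w_j|\,\ell^{-\ord(P_i-P_j)}\big)^\sigma$.
\end{theorem}

Averaging $w_i$ against a Schwartz kernel gives the familiar form of these estimates. For instance, in (b) we have $|\Lambda_{\ell,J}|\lesssim\lambda^{-\sigma}$ if $\widehat{f_i}$ vanishes on $|\xi|\le\lambda\ell^{-e_i}$, where $e_i=\max_{j\ne i}\ord(P_i-P_j)$.

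Inequalities of this kind go back to Bourgain \cite{B88}. For distinct degrees and large scales they are due to Krause, Mirek, Peluse and Wright \cite{KMPW24}, and on the torus to Hong \cite{H25}. At small scales they were proved by Hu and Lie \cite{HL23} for $k\le3$ and distinct orders of vanishing, and by Becker and Krause \cite{BK25} for monomials. Part (b) gives an $L^\infty$ form, for every $k$, of the estimate taken as a hypothesis in \cite{KdO25}.

The proof uses Bergelson's PET induction \cite{Be87} and the degree-lowering method of Peluse \cite{P19,P20} and Peluse and Prendiville \cite{PP24}. See \cite{KMPW24,DR24,H25} for continuous versions. The difficulty at small scales is that PET sees only leading coefficients. It therefore gives information on arcs of length $\ell^d$, which may be much too short. We allow the frequency to change from arc to arc, lower the degree of the frequency as well as that of the amplitude, and so pass from arcs of length $\ell^{m+1}$ to arcs of length $\ell^m$. Frequencies that depend on other variables also occur in the multidimensional degree lowering of \cite{KMPWW}.

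To deduce Theorem \ref{Tline} we magnify a part of $E$ that is almost uniformly distributed, as in \cite{KOS23}. The pattern is not dilation invariant, so this must be done at $k$ scales at once. A resampling argument removes the loss caused by the sparseness of $E$ between those scales.

\subsection{Sets without progressions}
On the line, neither linear independence nor distinctness of the degrees is enough.

\begin{theorem}\label{Tavoid}
\emph{(a)} Suppose that three of $P_0,\dots,P_k$ have pairwise differences that all vanish to the same order. Then there are $y_0>0$ and a compact set $E\subset\RR$ of dimension one that contains no $\cP$-progression with $0<|y|\le y_0$. If $0$ is the only common real zero of the $P_i$, then $E$ can be taken to contain none with $y\neq0$.

\emph{(b)} If $\cP$ is not separated, then there is a family $\mathcal Q$ with $\ord(Q_i-Q_j)=\ord(P_i-P_j)$ for all $i\neq j$, and a compact set $E\subset\RR$ of dimension one with no nontrivial $\mathcal Q$-progression.
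\end{theorem}

Thus large dimension forces $x,x+y,x+y+y^2$, but it does not force $x,x+y,x+2y+y^2$. By (b), the hypothesis of Theorem \ref{Tline} is the weakest possible one in terms of orders of vanishing. By (a), when $k=2$ the conclusion of Theorem \ref{Tline} holds if and only if $\cP$ is separated.

Two problems remain open. We do not find the best value of $\eps$; the construction in \cite{DPZ} shows that it is at most $1/k$. Also, for $k\ge3$ we do not classify the individual families on the line that are neither separated nor covered by Theorem \ref{Tavoid}(a). Some linearly independent ones can be avoided (Remark \ref{eight}). The simplest undecided case is $\{y,y^2,y+y^2+y^3\}$.

\subsection{Organization of the paper}
Section 2 collects notation and standard tools. Theorem \ref{Tsmooth} is proved in Section 3. Theorems \ref{Tline}, \ref{Ttorus} and \ref{Tavoid} are proved in Sections 4, 5 and 6.

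\section{Notation and preliminaries}

\subsection{Notation and conventions}
Implicit constants may depend on $\cP$. We write $e(x)=e^{2\pi ix}$, we use $\EE$ for averages, and $J$ is always a subinterval of $[0,1]$. A function is $1$-bounded if it is measurable and has modulus at most $1$. A \emph{step function} on $\TT$ is constant on each of finitely many arcs, and its \emph{complexity} is the number of these arcs. We write $\spt b=\{b\ne0\}$. For a polynomial $Q$, we let $\|Q\|$ be the largest modulus of a nonconstant coefficient. Finally, $\Gamma_i(t)=P_i(\ell t)$.

Section 3 involves a parameter $\delta\in(0,1/2]$. We write $X\la Y$ if $X\le\delta^{-O(1)}Y$. A number is \emph{large} if its modulus is $\ga1$. A property holds for \emph{many} points of a probability space if it holds on a set of large measure. A statement in this notation is asserted for all $\delta$ and for all values of the exponents hidden in its hypotheses. The exponents in its conclusion depend only on those exponents and on $\cP$. A \emph{high power} of $\delta$ is $\delta^A$, where the constant $A$ is sufficiently large in terms of the exponents already present.

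\subsection{Differences and the box inequality}
Let $\cC$ denote complex conjugation. For $h\in\RR^s$ put $[h]=h_1+\dots+h_s$ and
\[
\triangle_hf(y)=\prod_{\omega\in\{0,1\}^s}\cC^{|\omega|}f(y+\omega\cdot h),\qquad
\partial_h\eta(y)=\sum_{\omega\in\{0,1\}^s}(-1)^{|\omega|}\eta(y+\omega\cdot h).
\]
For $h^0,h^1\in\RR^s$ write $h^\omega=(h_1^{\omega_1},\dots,h_s^{\omega_s})$, so that $[h^\omega]=[h^0]+\omega\cdot(h^1-h^0)$. Call a function of $h$ \emph{degenerate} if it is a product of $s$ functions, each $1$-bounded, the $j$th of which does not depend on $h_j$. If $a$ is degenerate and $s\geq1$, then $s$ applications of the Cauchy--Schwarz inequality give
\begin{equation}\label{box}
|\EE_h\,a(h)g(h)|^{2^s}\le\EE_{h^0,h^1}\prod_\omega\cC^{|\omega|}g(h^\omega),
\end{equation}
where all averages are over a fixed box.

\subsection{Oscillatory integral estimates}
For a real polynomial $Q$ of degree at most $d$, van der Corput's estimate \cite[Proposition 2.1]{SW01} states that
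\begin{equation}\label{vdc}
\Big|\int_Je(Q(t))\,dt\Big|\lesssim\|Q\|^{-1/d}.
\end{equation}
If $g$ is $1$-bounded and has total variation $V$ on an arc $I$, then
\begin{equation}\label{bv}
\Big|\int_Ig(y)e(\xi y)\,dy\Big|\lesssim\frac{1+V}{|\xi|}.
\end{equation}
In particular, let $b$ be $1$-bounded, let $Z$ be integer-valued, and let both be step functions of complexity $\la M$. Then the set $\{|Z|>KM\}$ contributes $\la1/K$ to $\int_\TT b(y)e(Z(y)y)\,dy$.

\subsection{Frostman measures and linear equations}
By Frostman's lemma \cite[Chapter 2]{M15}, a Borel set of dimension greater than $1-\eps$ has a compact subset that carries a probability measure $\mu$ with
\begin{equation}\label{frost}
\mu(I)\le c_\mu|I|^{1-\eps}\quad\text{for all intervals }I.
\end{equation}
We also use the following special case of \cite[Theorem 6.1]{Ma17}.

\begin{theorem}[M\'ath\'e]\label{mathe}
Given countably many equations $b_1x_1+\dots+b_mx_m=s$, with $s$ real and the $b_i$ real and nonzero, there is a compact set $E\subset\RR$ of dimension one in which none of them has a solution in distinct points.
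\end{theorem}

\subsection{The cluster tree}\label{tree}
Let $\Pi_m$ be the partition of $\{0,\dots,k\}$ in which $i$ and $j$ lie in the same class when $P_i\equiv P_j\pmod{y^{m+1}}$. Then $\Pi_0$ has one class, $\Pi_d$ has $k+1$ classes, and $\Pi_m\ne\Pi_{m-1}$ exactly when $m\in\cO(\cP)$. Hence $|\cO(\cP)|\le k$. Equality holds exactly when each such step splits one class into two and leaves the others intact.

Suppose that $\cP$ is separated. The classes of all the $\Pi_m$ are then the vertices of a binary tree whose leaves are the singletons. Let $V$ be the set of the $k$ vertices that are not leaves. Each $v\in V$ splits into children $v',v''$ at a step $a_v$, and the $a_v$ are distinct. For a vertex $u$ put $i(u)=\min u$, and name the children so that $i(v')=i(v)$. Define
\[
r_v=\ell^{a_v},\qquad\gamma_v=r_v^{-1}\big(\Gamma_{i(v'')}-\Gamma_{i(v)}\big).
\]
For every vertex $u$ and every $i\in u$,
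\begin{equation}\label{path}
\Gamma_i-\Gamma_{i(u)}=\sum_{v\subset u:\ i\in v''}r_v\gamma_v .
\end{equation}
The lowest term of $\gamma_v$ is a fixed nonzero multiple of $t^{a_v}$, and its other coefficients are bounded for $\ell\le1$. By triangularity,
\begin{equation}\label{indep}
\Big\|\sum_v\lambda_v\gamma_v\Big\|\sim\max_v|\lambda_v|\qquad\text{uniformly for }\ell\le1 .
\end{equation}

\section{Sobolev smoothing inequality}

\subsection{PET induction}
Call $F(y,t)$ \emph{admissible} if $F(y,t)=b(y)e(Q_y(t))$, where $b$ is $1$-bounded on $\TT$ and $Q_y$ is a real polynomial of degree at most $d$ that depends measurably on $y$. This class is closed under products, conjugation, and translation in either variable.

\begin{lemma}\label{pet}
Let $1\le n\le k$ and $\rho>0$. Let $R_0,\dots,R_n$ be real polynomials of degree at most $d$ such that each $R_j-R_0$ with $j\geq 1$ is nonconstant, with leading coefficient of modulus $\ga\rho$. Suppose that $F_0,\dots,F_n$ are admissible and that $\int_J\int_\TT\prod_jF_j(x+R_j(t),t)\,dx\,dt$ is large. Then there is $s$ with $d<s\lesssim1$ such that, for every $r>0$ below $\rho$ times a high power of $\delta$,
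\begin{equation}\label{petout}
\EE_{h\in[-r,r]^s}\Big|\int_J\int_\TT\prod_\omega\cC^{|\omega|}F_0(y+\omega\cdot h,\,t+t_\omega)\,dy\,dt\Big|\ga1 .
\end{equation}
Here $t_\omega=\sum_j\omega_jc_jh_j$ for some numbers $c_j$ with $|c_j|r\le1$. The lower bound does not depend on $r$.
\end{lemma}

\begin{proof}
Let $a(x)$ and $G(x,t)$ be $1$-bounded, and let $0<L\le1$. Averaging over shifts of $t$ in $[0,L]$ and applying the Cauchy--Schwarz inequality gives
\[
\Big|\int_J\int_\TT aG\Big|^2\lesssim L+\EE_{|u|\le L}\Big|\int_J\int_\TT G(x,t)\overline{G(x,t+u)}\Big| .
\]
An admissible function $F$ becomes independent of $t$ after $d$ multiplicative differences in $t$. So $d+1$ applications of this inequality give
\begin{equation}\label{remove}
\Big|\int_J\int_\TT FG\Big|^{2^{d+1}}\lesssim L+\EE_{u\in[-L,L]^{d+1}}\Big|\int_J\int_\TT\prod_\omega\cC^{|\omega|}G(x,t+\omega\cdot u)\Big| .
\end{equation}
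By a change of variables in $x$, we may subtract the same polynomial from all the $R_j$. We may also merge polynomials that differ by a constant, and this never involves $R_0$.

Suppose first that each $R_j-R_0$ is linear, with slope $\alpha_j$. For $j=1,\dots,n$ in turn, subtract $R_j$ and remove the $j$th function by \eqref{remove} with $L=r/|\alpha_j|$. Each such step differences $F_0$ in the direction $(-\alpha_j,1)$ a total of $d+1$ times, and it leaves the other functions admissible. This gives \eqref{petout}.

In general, subtract an $R_j$ for which $\deg(R_0-R_j)$ is maximal. Then one member of the family is zero and $R_0$ has maximal degree, say $m\ge2$. Its leading coefficient $\alpha$ satisfies $|\alpha|\ga\rho$. The \emph{type} of the family is $(n_d,\dots,n_1)$, where $n_e$ is the number of distinct leading coefficients among the members of degree $e$.

Remove the zero member by \eqref{remove}, with $L$ a high power of $\delta$. The new members are the polynomials $R_j(t+\omega\cdot u)$ with $R_j\ne0$, and the type is unchanged. We keep $R_0(t)$ and $F_0$ as the distinguished pair. If $\omega=0$ or $\deg(R_j-R_0)=m$, then $R_j(t+\omega\cdot u)-R_0(t)$ has the same leading term as $R_j-R_0$. Otherwise its degree is at most $m-1$, and its coefficient of $t^{m-1}$ is a constant plus $m\alpha\,\omega\cdot u$. This coefficient has modulus at least $\kappa|\alpha|$ outside a proportion $O(\kappa/L)$ of the $u$. Taking $\kappa$ to be a high power of $\delta$, we can fix $u$ so that the new integral is large and the hypothesis on the differences still holds.

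If some member has a leading term different from that of $R_0$, subtract such a member of least degree. If not, subtract a member $R$ for which $\deg(R_0-R)$ is maximal. In both cases one member becomes zero, $R_0$ still has maximal degree, and the type decreases in the lexicographic order. This order is a well-order, and each step multiplies the number of members by at most $2^{d+1}$. Hence we reach the linear case after a number of steps bounded in terms of $k$ and $d$.
\end{proof}

\subsection{Intermediate induction step}
A \emph{level} consists of a partition $\Pi$ of $\{0,\dots,k\}$ into \emph{clusters}, a number $M\ge1$, and polynomials $R_C$ for $C\in\Pi$, of degree at most $d$ and with zero constant terms, such that
\[
\|\Gamma_i-R_C\|\lesssim1/M\qquad(i\in C).
\]
An \emph{input} consists of an interval $J$ and two step functions for each cluster $C$: a $1$-bounded \emph{amplitude} $b_C$, and a \emph{frequency} $\zeta_C=(\zeta_i)_{i\in C}:\TT\to\ZZ^C$. Put
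\begin{gather*}
Z_C(y)=\sum_{i\in C}\zeta_i(y),\qquad Q_{C,y}=\sum_{i\in C}\zeta_i(y)(\Gamma_i-R_C),\\
F_C(y,t)=b_C(y)\,e\big(Z_C(y)y+Q_{C,y}(t)\big).
\end{gather*}
Writing $y_C=x+R_C(t)$, we define
\begin{equation}\label{T}
T=\int_J\int_\TT\prod_CF_C(y_C,t)\,dx\,dt
=\int_J\int_\TT\prod_Cb_C(y_C)\,e\Big(\sum_{i\in C}\zeta_i(y_C)(x+\Gamma_i(t))\Big)\,dx\,dt .
\end{equation}
Conjugates, products and $y$-translates of functions of the shape $F_C$ have the same shape.

The \emph{coordinates} of $C$ are the following functions of $y$, in this order: $Z_C/M$, and then the coefficients of $t^d,\dots,t$ in $Q_{C,y}$. They are linear in $\zeta_C(y)$. A point $y$ is \emph{low} for $C$ if all the coordinates of $C$ have modulus $\la1$ there.

An input is \emph{fine} if all its step functions have complexity $\la M$. Given $M'$ with $1\le M'\le M$, it is \emph{coarse} if they all have complexity $\la M'$.

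\begin{proposition}\label{step}
Suppose that $|\Pi|\ge2$, and that $R_C-R_{C'}$ is nonconstant with leading coefficient of modulus $\gtrsim1/M'$ whenever $C\ne C'$. Assume that
\begin{itemize}
\item[(H)] for every coarse input with $T$ large, each cluster $C$ has a low point $y\in\spt b_C$ with $|Z_C(y)|\la M'$.
\end{itemize}
Then the following hold for every fine input with $T$ large and every cluster $C$.
\begin{itemize}
\item[(a)] There is a low point in $\spt b_C$.
\item[(b)] If all the frequencies are zero, then $\int_\TT b_Cg$ is large for some $1$-bounded function $g$ of total variation $\la M'$.
\end{itemize}
The exponents do not depend on $\ell$, $M$ or $M'$.
\end{proposition}

The proposition is proved in the next three subsections, where its hypotheses are in force.

\subsection{Preparatory lemmas}
We use two simple devices repeatedly.

\emph{Restriction.} Suppose we know, for some class of inputs, that whenever $T$ is large a certain function of $\zeta_C$ is $\la1$ somewhere on $\spt b_C$. Then the part of $b_C$ on which that function exceeds the reciprocal of a high power of $\delta$ contributes less than $|T|/2$. Otherwise we could apply the statement to that part. We may therefore delete this part. The support that remains has large measure, because $|T|\le|\spt b_C|$.

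\emph{Freezing.} Suppose that $T$ is large and that a unimodular factor of $F_C$ has $t$-derivative $\la1$ on $\spt b_C$. Cut $J$ into intervals whose length is a high power of $\delta$, and keep one on which the average of the integrand is large. We may then fix the value of $t$ in that factor, and $T$ stays large. For example, let $\xi$ be an integer step function with $|\xi|\la M$. Then we can trade a factor $e(\xi(y)y)$ in $F_C$ for the addition of $\xi$ to one component $\zeta_i$ of $\zeta_C$, since the two differ by the factor $e(\xi(y)(\Gamma_i-R_C)(t))$.

Now fix a fine input with $T$ large and a cluster $C$. Let $w_0$ be a high power of $\delta$ divided by $M$, and define
\begin{gather*}
W(y,t)=\prod_{C'\ne C}F_{C'}\big(y+R_{C'}(t)-R_C(t),t\big),\\
G(y,t,w)=e\big(Z_C(y)(y+w)+Q_{C,y}(t)\big)W(y+w,t),\qquad
D(y)=\EE_{w\in[0,w_0]}\int_JG(y,t,w)\,dt .
\end{gather*}
The \emph{dual function} $D$ is $1$-bounded and has three further properties.
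\begin{itemize}
\item[(D1)] The integral $\int b_CD$ is large. Indeed, the substitution $y\mapsto y-w$ shows that it differs from $T$ by $\la Mw_0$.
\item[(D2)] On each arc of $\zeta_C$, the function $D$ is a moving average of a $1$-bounded function. It therefore has Lipschitz constant $\la M$ there.
\item[(D3)] For fixed $w$, the integral $\int_J\int_\TT b(y)G(y,t,w)\,dy\,dt$ has the form \eqref{T}. The amplitude of $C$ is $b\,e(Z_Cw)$, and the other clusters are translated by $w$.
\end{itemize}
For $U\subset\TT$ we write $D_U=1_UD$ and $G_U=1_U(y)G$. The next lemma is the dual--difference interchange of \cite{P19,PP24}.

\begin{lemma}\label{inter}
Let $h$ range over a box in $\RR^s$. Let $\chi_h(y)$ be $1$-bounded, and let $a_h(y)$ be degenerate in $h$ for each $y$. If $\EE_h\int_\TT D_U(y+[h])a_h(y)\chi_h(y)\,dy$ is large, then for many $(h^0,h^1)$ there is $w$ such that
\[
T_{h^0,h^1}=\int_J\int_\TT\prod_\omega\cC^{|\omega|}\Big(G_U(y+[h^\omega],t,w)\,\chi_{h^\omega}(y)\Big)\,dy\,dt
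\]
is large.
\end{lemma}

\begin{proof}
Insert the definition of $D$, apply \eqref{box} for fixed $(y,t,w)$, and use H\"older's inequality. When $s=0$ the claim is immediate.
\end{proof}

The integral $T_{h^0,h^1}$ again has the form \eqref{T}. The frequency of $C$ is $\sum_\omega(-1)^{|\omega|}\zeta_C(y+[h^\omega])$. Every other $F_{C'}$ is replaced by a product of its translates and their conjugates.

\subsection{Degree lowering for the amplitudes}
For $S\subset\Pi$, call a fine input \emph{$S$-coarse} if all its frequencies, and the amplitudes $b_C$ with $C\in S$, have complexity $\la M'$.

\begin{lemma}\label{amp}
Consider an $S$-coarse input with $T$ large.
\begin{itemize}
\item[(i)] Each cluster $C$ has a low point $y\in\spt b_C$. If $C\in S$, we can also require $|Z_C(y)|\la M'$.
\item[(ii)] If $C\notin S$, there is an $(S\cup\{C\})$-coarse input with $T$ large, obtained as follows. We shorten $J$ and translate the other clusters. We add to one component of $\zeta_C$ an integer step function of size $\la M$. We replace $b_C$ by an amplitude supported on the arcs of $\zeta_C$ that meet $\spt b_C$.
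\end{itemize}
\end{lemma}

\begin{proof}
We use downward induction on $|S|$. The case $S=\Pi$ is (H). Let $C\notin S$, and assume (i) for $S\cup\{C\}$. It suffices to prove (ii) for $C$. Indeed, the change in $\zeta_C$ alters its coordinates by $\la1$, so (i) for $S$ then follows from (i) for $S\cup\{C\}$.

Let $r$ be a high power of $\delta$ divided by $M'$, adjusted so that $1/r$ is an integer. Let $U$ be the union of the arcs of $\zeta_C$ that meet $\spt b_C$, with the $Ar$-neighborhoods of their endpoints removed. Here $A$ is a constant so large that every cube below whose vertices are in $U$ lies in a single arc of $\zeta_C$. Such a constant exists because these cubes have bounded dimension and sides $O(r)$.

By (D1), $\int b_CD_U$ is large, and hence so is $\int\overline{D_U}D$. By (D3) we can apply Lemma \ref{pet}, with $\rho=1/M'$ and $F_0=\overline{D_U}(y)\,e(Z_C(y)(y+w)+Q_{C,y}(t))$ for some $w$. In \eqref{petout} the frequency is constant on each cube that contributes. Since $s>d\geq1$, all the phases cancel, and so $\EE_h|\int\triangle_hD_U|$ is large. In particular the following statement holds for this $s$.
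\begin{itemize}
\item[$(*_s)$] There are $r_1\sim r$ and $r_2$, with $1/M'\la r_2\le r$ and $1/r_2\in\ZZ$, such that
\[
\EE_{h\in[-r_1,r_1]^s}\int_\TT\big|\EE_{v\in[0,r_2]}\triangle_hD_U(y+v)\big|\,dy\ga1 .
\]
\end{itemize}
We show that $(*_s)$ implies $(*_{s-1})$ for $s\ge2$, and that $(*_1)$ implies (ii).

Assume $(*_s)$. Let $g$ be $1$-bounded, let $I$ be an arc of length $r_2$, and let $I^*$ be its $r_1$-neighborhood. Parseval's identity for the correlation of $g1_I$ with $g1_{I^*}$ gives
\[
\EE_{|u|\le r_1}\big|\EE_{y\in I}\triangle_ug(y)\big|^2\lesssim\sup_{\xi\in\ZZ}\big|\EE_{y\in I}\,g(y)e(-\xi y)\big|^2 .
\]
Hence there is a partition of $\TT$ into arcs $I$ of length $r_2$ with the following property. For many pairs $(h,I)$ with $h\in[-r_1,r_1]^{s-1}$, there is $\xi_h(I)\in\ZZ$ such that
\begin{equation}\label{good}
\EE_{y\in I}\triangle_hD_U(y)\,e(-\xi_h(I)y)\quad\text{is large.}
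\end{equation}
Call these pairs \emph{good}, and put $\xi_h(I)=0$ for the others. By (D2), the variation of $\triangle_hD_U$ on $I$ is $\la1+Mr_2$. So \eqref{bv} gives $|\xi_h(I)|\la M$.

For a good pair, define $\chi_h$ on $I$ to be $e(-\xi_h(I)y)$ times the unimodular constant that makes \eqref{good} positive. Put $\chi_h=0$ on the other arcs. Then $\EE_h\int\triangle_hD_U\cdot\chi_h$ is large. If $s=1$, then (D3) and freezing give (ii).

Let $s\ge2$. Up to conjugation, $\triangle_hD_U(y)$ is $D_U(y+[h])$ times a degenerate function of $h$. So Lemma \ref{inter} applies. In $T_{h^0,h^1}$, the frequency of $C$ vanishes on the support of the amplitude, by the choice of $U$. The amplitude is a step function of complexity $\la M'$ times $e(\pm\tilde\xi y)$, where
\[
\tilde\xi=\sum_\omega(-1)^{|\omega|}\xi_{h^\omega}(I)\quad\text{on }I .
\]
By freezing we move $\pm\tilde\xi$ into the frequency, and the input becomes $(S\cup\{C\})$-coarse. The induction hypothesis and restriction now show that, for many $(h^0,h^1,I)$, all the pairs $(h^\omega,I)$ are good and $|\tilde\xi|\la M'$ on $I$.

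Fix a suitable $h^1$ for each $I$. Then many pairs $(h,I)$ are good and satisfy
\[
\Big|\xi_h(I)-\sum_{j=1}^{s-1}\xi^{(j)}_h(I)\Big|\la M',
\]
where the integer $\xi_h^{(j)}(I)$ does not depend on $h_j$. Cut each $I$ into equal arcs $I'$ that are shorter by a high power of $\delta$. The error in the last display is negligible on each $I'$, and so
\[
\EE_h\,\EE_{I'}\Big|\EE_{y\in I'}\triangle_hD_U(y)\,e\Big(-\sum_j\xi_h^{(j)}(I)y\Big)\Big|^2\ga1 .
\]
Expand the square, and apply \eqref{box} in $h$ for each fixed pair of points of $I'$. The exponential is degenerate, so we obtain
\[
\EE_{h^0,h^1}\,\EE_{I'}\big|\EE_{y\in I'}\triangle_{h^1-h^0}D_U(y+[h^0])\big|^2\ga1 .
\]
Up to a negligible error, a mean over $I'$ is an average of means over sliding windows that are shorter by a high power of $\delta$. This gives $(*_{s-1})$, with $r_1$ doubled.
\end{proof}

\begin{proof}[Proof of Proposition \ref{step}(b)]
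The input is $\emptyset$-coarse. Apply Lemma \ref{amp}(ii) to each cluster $C'\ne C$ in turn. By Lemma \ref{amp}(i) and restriction, we may then assume that $|Z_{C'}|\la M'$ on $\spt b_{C'}$ for all $C'\ne C$. For the new input, $W(\cdot,t)$ has total variation $\la M'$ for every $t$. The cluster $C$ has only been translated. So we can take $g$ to be a translate of $\int_JW(\cdot,t)\,dt$.
\end{proof}

\subsection{Degree lowering for the frequencies}

\begin{proof}[Proof of Proposition \ref{step}(a)]
List all the coordinates as $\eta_1,\dots,\eta_n$, one cluster after another, in the order fixed above. Call a coordinate $\eta$ of $C$ \emph{tame} if there is a step function $\kappa$ of complexity $\la M'$ such that $|\eta-\kappa|\la1$ on $\spt b_C$. Let $(\mathrm A_j)$ be the statement that (a) holds for all fine inputs in which $\eta_1,\dots,\eta_j$ are tame. We prove $(\mathrm A_j)$ by downward induction. The case $j=0$ is the claim.

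Suppose that all the coordinates are tame. For each $C$, take the common refinement of the arcs of the functions $\kappa$. On each of these arcs that meets $\spt b_C$, let $\zeta'_C$ be the value of $\zeta_C$ at some point of the intersection. Put $\zeta_C'=0$ on the other arcs. Then $\zeta_C-\zeta_C'$ has coordinates of size $\la1$ on $\spt b_C$. The corresponding factor of $F_C$ has $t$-derivative $\la1$ and, away from the endpoints of its arcs, $y$-derivative $\la M$. Freeze this factor, approximate it uniformly by a unimodular step function of complexity $\la M$, and absorb it into $b_C$. We obtain an $\emptyset$-coarse input with frequencies $\zeta'_C$ and the same supports. Lemma \ref{amp}(i) gives $(\mathrm A_n)$.

Now assume $(\mathrm A_{j+1})$. Consider an input as in $(\mathrm A_j)$ with $T$ large, and let $\eta=\eta_{j+1}$ belong to the cluster $C$. It suffices to find $y\in\spt b_C$ with $|\eta(y)|\la1$. Indeed, restriction then makes $\eta$ tame, with $\kappa=0$, and $(\mathrm A_{j+1})$ applies.

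By (D1), $D$ is large on a subset of $\spt b_C$ of large measure. By (D2), we can approximate $D$ uniformly, to within a high power of $\delta$, by a step function of complexity $\la M$. Hence there are a set $B\subset\spt b_C$ of large measure and a step function $g$ of complexity $\la M$ such that
\[
|g|=1_B\qquad\text{and}\qquad\operatorname{Re}(gD)\ga1\ \text{ on }B .
\]
Let $r$ be a high power of $\delta$ divided by $M'$, with $1/r\in\ZZ$. Consider the following statement.
\begin{itemize}
\item[$(\dagger_s)$] For some $r_1\sim r$ and many $(y,h)\in\TT\times[-r_1,r_1]^s$, all the points $y+\omega\cdot h$ lie in $B$ and $|\partial_h\eta(y)|\la1$.
\end{itemize}
Our goal is $(\dagger_0)$.

We first obtain $(\dagger_s)$ for some $s\lesssim1$. Since $\int gD$ is large, (D3) and Lemma \ref{pet} give \eqref{petout} with $F_0=g(y)\,e(Z_C(y)(y+w)+Q_{C,y}(t))$ for some $w$.

Suppose that $\eta=Z_C/M$. For fixed $h$ and $t$, the integrand in \eqref{petout} is a step function of complexity $\la M$ times $e(\partial_hZ_C(y)y)$. So $(\dagger_s)$ follows from the remark after \eqref{bv}.

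Suppose instead that $\eta$ is the coefficient of $t^m$ in $Q_{C,y}$. By \eqref{vdc}, for many $(y,h)$ the cube lies in $B$ and
\begin{equation}\label{poly}
\Big\|\sum_\omega(-1)^{|\omega|}Q_{C,y+\omega\cdot h}(\cdot+t_\omega)\Big\|\la1 .
\end{equation}
The coefficients of $Q_{C,y}$ of degree above $m$ are tame. We may discard those $y$ that are within $sr$ of an endpoint of an arc of their functions $\kappa$, since these $y$ have measure $\la rM'$. On each remaining cube, those coefficients are constant up to errors $\la1$. Also $|t_\omega|\le s$, and $\sum_\omega(-1)^{|\omega|}t_\omega^p=0$ for $p\le d<s$. So the coefficient of $t^m$ in \eqref{poly} differs from $\partial_h\eta(y)$ by $\la1$. This gives $(\dagger_s)$.

It remains to show that $(\dagger_s)$ implies $(\dagger_{s-1})$ for $s\ge1$. From now on $h$ ranges over $[-r_1,r_1]^{s-1}$. Partition $\TT$ into arcs $I$ of length $r$. We have $\partial_{(h,u)}\eta(y)=\partial_h\eta(y)-\partial_h\eta(y+u)$. For each $(h,I)$, fix the most favorable value $y'$ of $y+u$, and put $\kappa_h=\partial_h\eta(y')$ on $I$. Then the sets
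\[
Y_h=\big\{y:\ y+\omega\cdot h\in B\text{ for all }\omega,\ \ |\partial_h\eta(y)-\kappa_h(y)|\la1\big\}
\]
have large measure on average. The step function $\chi_h=1_{Y_h}\,g(\cdot+[h])$ has complexity $\la M$, and $\EE_h\int D(y+[h])\chi_h(y)\,dy$ is large. Apply Lemma \ref{inter} with $U=\TT$.

The input of $T_{h^0,h^1}$ is fine. On the support of its amplitude for $C$, all the points $y+[h^\omega]$ lie in $B$. Hence its first $j$ coordinates are tame. Its next coordinate is
\[
\tilde\eta(y)=\sum_\omega(-1)^{|\omega|}\eta(y+[h^\omega])=(-1)^{s-1}\sum_\omega(-1)^{|\omega|}\partial_{h^\omega}\eta(y).
\]
The second equality holds because every term of $\partial_h\eta(y)$ other than $\pm\eta(y+[h])$ is independent of some component of $h$, and so cancels in the alternating sum. On the support, $\tilde\eta$ differs by $\la1$ from $(-1)^{s-1}\sum_\omega(-1)^{|\omega|}\kappa_{h^\omega}$. So $\tilde\eta$ is tame as well.

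By $(\mathrm A_{j+1})$ and restriction, for many $(h^0,h^1,y)$ all the points $y+[h^\omega]$ lie in $B$ and $|\tilde\eta(y)|\la1$. Since $\tilde\eta(y)=\partial_{h^1-h^0}\eta(y+[h^0])$, this gives $(\dagger_{s-1})$, with $r_1$ doubled.
\end{proof}

\subsection{Proof of the Sobolev smoothing inequality}
Consider a level whose clusters are singletons, with $R_{\{i\}}=\Gamma_i$. Here $M$ can be taken as large as we like. Suppose that the hypotheses of Proposition \ref{step} hold for a given $M'$ and all $M\ge M'$. We claim that, for $1$-bounded $f_0,\dots,f_k$,
\begin{equation}\label{one}
\big|\Lambda_{\ell,J}(f_0,\dots,\tau_wf_i,\dots,f_k)-\Lambda_{\ell,J}(f_0,\dots,f_k)\big|\lesssim(M'|w|)^\sigma .
\end{equation}
By approximation in $L^1$, we may assume that the $f_j$ are step functions, and we take $M$ larger than their complexities. Suppose that the left side is at least $2\delta$. Apply Proposition \ref{step}(b) with $b_{\{i\}}=(\tau_wf_i-f_i)/2$. It gives $1\la|\int f_i\cdot(\tau_{-w}g-g)|\la M'|w|$, and \eqref{one} follows.

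\begin{proof}[Proof of Theorem \ref{Tsmooth}(a)]
Take $M'=1$. The condition on leading coefficients holds because $\ell\ge1$. By \eqref{one}, it suffices to verify (H).

Consider a coarse input with $T$ large. Restrict each amplitude to a single arc, on which it and $\zeta_i$ are constant, in such a way that $T$ stays large. Replace the indicator of each arc by a Fej\'er mean of degree $\la1$ that is close to it in $L^1$, and expand. We find integers $n_i$ with $|n_i-\zeta_i|\la1$ such that $\int_J\int_\TT e(\sum_in_i(x+\Gamma_i(t)))\,dx\,dt$ is large. Then $\sum_in_i=0$, and by \eqref{vdc} and linear independence,
\[
\max_{i\geq1}|n_i|\lesssim\Big\|\sum_in_iP_i\Big\|\le\Big\|\sum_in_i\Gamma_i\Big\|\la1 .
\]
Thus $|\zeta_i|\la1$ on the chosen arcs, which proves (H).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tsmooth}(b)]
Let $a=\min\cO(\cP)$. For $a-1\le m\le d$, define \emph{level $m$} as follows. The partition is $\Pi_m$, and $R_C$ is the truncation to degree $m$ of any $\Gamma_i$ with $i\in C$. We take $M'=\ell^{-m}$. We take $M=\ell^{-m-1}$ if $m<d$, and we allow any $M\ge M'$ if $m=d$. For $m\ge a$ there are at least two clusters, and the condition on leading coefficients holds.

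At level $a-1$ there is a single cluster $C$, with $R_C=0$. By \eqref{vdc} and \eqref{bv}, the points that are not low contribute negligibly to $T$. So conclusion (a) of Proposition \ref{step} holds at this level.

We show next that conclusion (a) at level $m-1$ implies (H) at level $m$. Take a coarse input at level $m$ with $T$ large. Let $C\in\Pi_m$ be contained in $C^+\in\Pi_{m-1}$. Then $R_C-R_{C^+}=p_C\ell^mt^m$ for some constant $p_C$. Pass to a subinterval $J'$, whose length is a high power of $\delta$, on which the average of the integrand is large. Fix $t_1\in J'$ and put $\alpha_C=p_C\ell^mt_1^m$.

In the last expression of \eqref{T}, replace each $y_C$ by $y_{C^+}+\alpha_C$. The step functions have complexity $\la\ell^{-m}$. So for each $t\in J'$, this changes the integrand only on a set of $x$ of measure $\la|J'|$. We obtain a fine input at level $m-1$ with $T$ large. Its amplitudes are $\prod_{C\subset C^+}\tau_{\alpha_C}b_C$, and the components of its frequencies are $\tau_{\alpha_C}\zeta_i$ for $i\in C$.

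Let $y$ be a low point in the support of the amplitude of $C^+$. For a vertex $u\subset C^+$, let $Z_u$ be the sum over $i\in u$ of the new frequencies at $y$. By \eqref{path},
\begin{equation}\label{Q}
Q_{C^+,y}=Z_{C^+}\big(\Gamma_{i(C^+)}-R_{C^+}\big)+\sum_{v\in V,\ v\subset C^+}Z_{v''}\,r_v\gamma_v .
\end{equation}
We know that $|Z_{C^+}|\la\ell^{-m}$ and $\|Q_{C^+,y}\|\la1$, so the first term on the right has norm $\la1$. By \eqref{indep}, $|Z_{v''}|\la1/r_v$ for every $v$ in the sum. Now either $C=C^+$, or $C$ is a child of $C^+$ and $r_{C^+}=\ell^m$. In both cases $|Z_C|\la\ell^{-m}$. The analogue of \eqref{Q} for $C$ then shows that $y+\alpha_C$ is low for $C$ at level $m$. This proves (H).

By induction on $m$ and Proposition \ref{step}, (H) holds at level $d$. So \eqref{one} holds with $M'=\ell^{-d}$. For $m\ge a$, the distinct truncations of the $P_i$ to degree $m$ also form a separated family. Therefore \eqref{one} holds, with $M'=\ell^{-m}$, for the form
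\[
\Lambda^{(m)}=\int_J\int_\TT\prod_{C\in\Pi_m}f_C(x+R_C(t))\,dx\,dt .
\]

Fix $v\in V$ and $|\theta|\le1$. For $m\ge a_v$, let $\mathcal E_m$ be the supremum, over $J$ and over $1$-bounded $f_C$, of the change in $\Lambda^{(m)}$ when all the $f_C$ with $C\subset v''$ are translated by $r_v\theta$. Since $v''\in\Pi_{a_v}$, we have $\mathcal E_{a_v}\lesssim|\theta|^\sigma$.

Let $m>a_v$, and let $K$ be a positive integer. Replacing each $f_C$ by its average over translations in $[0,\ell^m/K]$ costs $O(K^{-\sigma})$. The new functions have Lipschitz constant $O(K\ell^{-m})$. Cut $J$ into $K^2$ equal intervals, and on each of them fix $t$ in the terms $p_C\ell^mt^m$. This costs $O(1/K)$ and leaves $K^2$ forms $\Lambda^{(m-1)}$. As $v''$ is a union of classes of $\Pi_{m-1}$, we conclude that
\[
\mathcal E_m\lesssim K^{-\sigma}+K^2\mathcal E_{m-1}.
\]
Optimizing in $K$ at each step gives $\mathcal E_d\lesssim|\theta|^{\sigma}$, with a smaller $\sigma>0$.

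Finally, given $w_0,\dots,w_k$, put $\theta_v=(w_{i(v'')}-w_{i(v)})/r_v$. We may assume that all $|\theta_v|\le1$, since otherwise the claim is trivial. As in \eqref{path}, $w_i-w_0=\sum_{v:\,i\in v''}r_v\theta_v$. Translating all the functions by $w_0$ has no effect. Applying the bound on $\mathcal E_d$ to each $v$ in turn completes the proof.
\end{proof}

\section{Proof of Theorem \ref{Tline}}

We may assume that $E\subset[0,1)$. Let $\mu$ be a probability measure on a compact subset of $E$ that satisfies \eqref{frost}, and put $\beta=\eps^{1/4}$. We assume that $4\eps\le\beta$. The implicit constants in this section do not depend on $\mu$ or $\eps$.

\subsection{Choosing the scale}
Let $I_n(x)$ be the dyadic interval of length $2^{-n}$ that contains $x$, and put $X_n(x)=\log_2(2^n\mu(I_n(x)))$. Call $x$ \emph{$n$-regular} if
\[
X_n(x)\ge-\eps n\qquad\text{and}\qquad X_{n+m}(x)-X_n(x)\le\beta m\quad\text{for all }m\ge1 .
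\]
The next lemma is an entropy averaging argument in the spirit of \cite{HS12}.

\begin{lemma}\label{scale}
There are arbitrarily large $n$ for which the set $\cG$ of points that are $an$-regular for all $a\in\{1,\dots,d\}$ has $\mu(\cG)\ge1-O(\beta)$.
\end{lemma}

\begin{proof}
We have $X_0=0$ and $X_n\le\eps n+\log_2c_\mu$. Also $\mu\{X_n<-\eps n\}\le2^{-\eps n}$. Put $Y_n=X_{n+1}-X_n$.

Suppose that the two halves of $I_n(x)$ have relative masses $(1\pm p)/2$. Then, conditionally on $I_n(x)$, the variable $Y_n$ equals $\log_2(1\pm p)$ with probability $(1\pm p)/2$. Its conditional mean is $\gtrsim p^2$, and its positive part satisfies $Y_n^+\lesssim|p|$. By the Cauchy--Schwarz inequality, for all sufficiently large $N$,
\[
\sum_{n<2N}\int Y_n^+\,d\mu\lesssim N^{1/2}\Big(\int X_{2N}\,d\mu\Big)^{1/2}\lesssim\eps^{1/2}N .
\]

If $n$ is sufficiently large, $X_n\ge-\eps n$ and $m\ge n$, then $X_{n+m}-X_n\le4\eps m\le\beta m$. So for such $n$, a point that is not $n$-regular satisfies either $X_n<-\eps n$ or $\sum_{n\le j<n+m}Y_j^+>\beta m$ for some $m<n$. For fixed $x$, the integers $n\le N$ of the second kind can be covered greedily by disjoint blocks $[n,n+m)$ of this type. Hence there are at most $\beta^{-1}\sum_{j<2N}Y_j^+(x)$ of them. It follows that, for all sufficiently large $N$,
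\[
\sum_{n\le N}\mu\{x\text{ is not }n\text{-regular}\}\lesssim\beta N .
\]
Apply this with $dN$ in place of $N$, and average over $n\in(N/2,N]$.
\end{proof}

Fix such an $n\ge1$ and put $\ell=2^{-n}$. We take $n$ so large that $c_\mu\le\ell^{-\eps}$.

\subsection{Counting operators for the Frostman measure}
Define a probability measure $\Omega_\mu$ on tuples $x=(x_0,\dots,x_k)$ by the following branching process. For the root $v$, choose a dyadic interval $I_v$ of length $r_v$ with probability $\mu(I_v)$. Given $I_v$, choose independently for each child $u$ of $v$ a point whose law is $\mu$ conditioned on $I_v$. If $u=\{i\}$, this point is $x_i$. Otherwise, $I_u$ is the dyadic interval of length $r_u$ that contains it.

Each $x_i$ has law $\mu$, and
\begin{equation}\label{dens}
d\Omega_\mu=\prod_{v\in V}\frac{1_{I_v}(x_{i(v'')})}{\mu(I_v)}\prod_{i=0}^kd\mu(x_i),\qquad I_v=I_{a_vn}(x_{i(v)}).
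\end{equation}
Let $\Omega_\Leb$ be the same measure built from Lebesgue measure on $[0,1)$.

Put $z_v(x)=(x_{i(v'')}-x_{i(v)})/r_v$ and $\gamma=(\gamma_v)_{v\in V}$. By \eqref{path}, if $z(x)=\gamma(t)$, then $x$ is a $\cP$-progression with $y=\ell t$.

Choose $t_0=t_0(\cP)\in(0,1/2]$ so that $|\gamma_v|\le1/4$ on $J=[t_0,2t_0]$ for all $v$ and all $\ell\le1$. Let $\varphi$ be a smooth probability density supported in $[-1,1]^V$, and let $\varphi_\lambda(z)=\lambda^k\varphi(\lambda z)$. For $\lambda\ge4$ a power of two, define
\[
\Phi_\lambda(z)=\int_J\varphi_\lambda(z-\gamma(t))\,dt,\qquad
\Psi_\lambda=\Phi_{2\lambda}-\Phi_\lambda,\qquad
\cN_\lambda=\int_{\cG^{k+1}}\Phi_\lambda(z(x))\,d\Omega_\mu .
\]
The functions $\Phi_\lambda$ and $\Psi_\lambda$ are supported in $[-1/2,1/2]^V$ and have Lipschitz constant $O(\lambda^{k+1})$. We will show that $\cN_\lambda>0$ for all large $\lambda$.

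\begin{lemma}\label{leb}
For bounded functions $f_0,\dots,f_k$ on $[0,1)$,
\[
\Big|\int\Psi_\lambda(z(x))\prod_if_i(x_i)\,d\Omega_\Leb\Big|\lesssim\lambda^{-\sigma}\prod_i\|f_i\|_\infty .
\]
\end{lemma}

\begin{proof}
Extend the $f_i$ periodically, and let $x_1,\dots,x_k$ range over $\RR$. Let $s_v=\pm1$ alternate in sign on consecutive dyadic intervals of length $r_v$. This function is $1$-periodic. On the support of the integrand we have $|z_v|\le1/2$, and so the $v$th indicator in \eqref{dens} equals $\frac12\big(1+s_v(x_{i(v)})s_v(x_{i(v'')})\big)$.

Expand the product, absorb the signs into the $f_i$, and change variables to $(x_0,z)$. The integral becomes an average of expressions
\[
\int(\varphi_{2\lambda}-\varphi_\lambda)(\theta)\,\Lambda_{\ell,J}\big(\tau_{w_0(\theta)}\tilde f_0,\dots,\tau_{w_k(\theta)}\tilde f_k\big)\,d\theta,\qquad w_i(\theta)=\sum_{v:\,i\in v''}r_v\theta_v,
\]
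where $|\tilde f_i|=|f_i|$. The kernel has mean zero, and on its support $|w_i-w_j|\lesssim\lambda^{-1}\ell^{\ord(P_i-P_j)}$. So the lemma follows from Theorem \ref{Tsmooth}(b).
\end{proof}

A direct comparison of $\Omega_\mu$ with $\Omega_\Leb$ loses a factor $\ell^{-O(\eps)}$. This is too much when $\lambda$ is small, and the next lemma avoids the loss.

Let $K$ be a power of two with $2\le K\le1/\ell$. For each of the $2k$ vertices $u$ other than the root, let $v$ be the parent of $u$, and cut $I_v$ into $K$ equal \emph{cells}. All the $x_i$ with $i\in u$ lie in one cell. Let $c_u(x)\in\{0,1/K,\dots,1-1/K\}$ be its relative position in $I_v$. Then
\begin{equation}\label{zc}
z_v=c_{v''}-c_{v'}+O(1/K).
\end{equation}
Under $\Omega_\Leb$ the $c_u$ are independent and uniformly distributed.

\begin{lemma}\label{resample}
The function $c\mapsto\Omega_\mu\{x\in\cG^{k+1}:c(x)=c\}$ is an average of functions of the form $K^{-2k}\prod_ug_u(c)$, where $0\le g_u\le K^\beta$ and $g_u$ depends only on the $c_{\tilde u}$ with $\tilde u\supset u$.
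\end{lemma}

\begin{proof}
Choose the root interval as before. For each $u$ with parent $v$, each dyadic interval of length $r_v$, and each of its cells of positive measure, choose in advance a point whose law is $\mu$ conditioned on that cell. Make all these choices independently. Once they are made, a vector $c$ determines the intervals $I_v(c)$ and the points $x_i(c)$, recursively from the root.

Let $g_u(c)$ be $K$ times the relative $\mu$-mass in $I_v(c)$ of the cell with position $c_u$. Replace this value by $0$ if the cell does not meet $\cG$, or if an earlier cell had measure zero. If $u=\{i\}$, multiply also by $1_\cG(x_i(c))$.

Each $c$ uses exactly one choice for each vertex. So the expectation of $K^{-2k}\prod_ug_u(c)$ is the required probability. A cell that meets $\cG$ contains an $a_vn$-regular point, and hence has relative mass at most $K^{\beta-1}$. Thus $g_u\le K^\beta$.
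\end{proof}

\begin{lemma}\label{cauchy}
If $\eps$ is sufficiently small in terms of $\cP$, then $|\cN_{2\lambda}-\cN_\lambda|\lesssim\lambda^{-\sigma/2}$ for all $\lambda\ge4$.
\end{lemma}

\begin{proof}
Put $K=\lambda^{k+2}$. Changing $z$ by $O(1/K)$ changes $\Psi_\lambda(z)$ by $O(1/\lambda)$.

Suppose that $K\le1/\ell$. By \eqref{zc} and Lemma \ref{resample}, the difference $\cN_{2\lambda}-\cN_\lambda$ is, up to $O(1/\lambda)$, an average of the quantities
\[
\int\Psi_\lambda\big((c_{v''}-c_{v'})_{v\in V}\big)\prod_ug_u(c(x))\,d\Omega_\Leb .
\]
If $i\in\tilde u$, then $c_{\tilde u}$ is a function of $x_i$ alone. Hence $g_u(c(x))$ is a function of $x_{i(u)}$ alone. Using \eqref{zc} again and then Lemma \ref{leb}, we bound each of these quantities by $O(K^{2k\beta}\lambda^{-\sigma})$.

Suppose that $K>1/\ell$, and put $\rho=\ell^d/K$. Move each $x_i$ to an independent uniform point of the dyadic interval of length $\rho$ that contains it. This costs $O(1/\lambda)$. By \eqref{dens}, it turns the restriction of $\Omega_\mu$ to $\cG^{k+1}$ into a measure $\prod_if_i(x_i)\,d\Omega_\Leb$. Here $f_i$ is the density of $1_\cG\mu$ averaged over dyadic intervals of length $\rho$, multiplied by $r_v/\mu(I_v)$ if $i=i(v'')$. The latter factor is at most $\ell^{-d\eps}$ when $I_v$ meets $\cG$. Therefore
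\[
\|f_i\|_\infty\le c_\mu\rho^{-\eps}\ell^{-d\eps}\le K^{(2d+2)\eps},
\]
and Lemma \ref{leb} gives the bound $O(\lambda^{-\sigma+O(\eps)})$.
\end{proof}

\subsection{Finding the nontrivial progressions}

\begin{proof}[Proof of Theorem \ref{Tline}]
By Lemma \ref{cauchy}, we can fix $\lambda_0=\lambda_0(\cP)$ so that
\[
\sum_{\lambda\ge\lambda_0}|\cN_{2\lambda}-\cN_\lambda|\le2^{-k-2}t_0 ,
\]
where the sum is over powers of two.

Let $K$ be a power of two that is large in terms of $\lambda_0$, and take $n$ so large that $K\le1/\ell$. By Lemma \ref{resample}, the law of $c$ on $\cG^{k+1}$ is at most $K^{2k\beta}$ times the uniform law. By Lemma \ref{scale}, its total mass is $1-O(\beta)$. So it is within $O(K^{2k\beta}-1+\beta)$ of the uniform law in total variation.

The difference of two independent uniform variables on $[0,1]$ has density $1-|z|$. Hence \eqref{zc} gives
\[
\cN_{\lambda_0}=\int\Phi_{\lambda_0}(z)\prod_v(1-|z_v|)\,dz+O\big(\lambda_0^{k+1}/K\big)+O\big(\lambda_0^k(K^{2k\beta}-1+\beta)\big).
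\]
The integral is at least $2^{-k}t_0$. Choosing first $K$ and then $\eps$ in terms of $\cP$, we obtain $\cN_{\lambda_0}\ge2^{-k-1}t_0$.

It follows that $\cN_\lambda>0$ for all $\lambda\ge\lambda_0$. So for each such $\lambda$ there is a tuple $x$ of points in the support of $\mu$ with $z(x)$ within $O(1/\lambda)$ of $\gamma(J)$. By compactness, $E$ contains a $\cP$-progression with $y\in\ell J$. The scale $\ell$ can be taken arbitrarily small, and for small $y>0$ the numbers $P_i(y)$ are distinct.
\end{proof}

\section{Proof of Theorem \ref{Ttorus}}

\begin{proof}[Proof of part (a)]
Let $\eps=\sigma/(2k+2)$, and let $\mu_i$ be a probability measure on a compact subset of $E_i$ that satisfies \eqref{frost}. For $j\ge1$ put $f_{i,j}(x)=2^j\mu_i([x,x+2^{-j}])$. This function is continuous, has integral $1$, and is at most $c_{\mu_i}2^{j\eps}$. Moreover,
\[
f_{i,j}=\tfrac12\big(f_{i,j+1}+\tau_{2^{-j-1}}f_{i,j+1}\big).
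\]
Write $\cN_j(\ell)=\Lambda_{\ell,[0,1]}(f_{0,j},\dots,f_{k,j})$. By Theorem \ref{Tsmooth}(a),
\[
|\cN_{j+1}(\ell)-\cN_j(\ell)|\lesssim2^{-j\sigma/2}\prod_ic_{\mu_i}\qquad\text{uniformly for }\ell\ge1 .
\]
Choose $j_0$ so that the sum of these differences over $j\ge j_0$ is at most $1/2$.

For continuous functions $f_i$, we have $\Lambda_{\ell,[0,1]}(f_0,\dots,f_k)\to\prod_i\int f_i$ as $\ell\to\infty$. For characters this follows from \eqref{vdc} and linear independence, and the general case follows by uniform approximation. So we can fix $\ell$ with $\cN_{j_0}(\ell)>1/2$. Then $\cN_j(\ell)>0$ for all $j\ge j_0$. By compactness there are $x\in\TT$ and $y\in[0,\ell]$ such that $x+P_i(y)$ lies in the support of $\mu_i$ for every $i$.

For the last assertion, note that a measure satisfying \eqref{frost} has no atoms. Take $E_0,\dots,E_k$ to be disjoint pieces of the given set, each of positive measure, and let $\mu_i$ be the normalized restrictions.
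\end{proof}

\begin{proof}[Proof of part (b)]
Suppose that $\sum_{i\ge1}b_iP_i=0$, with the $b_i$ not all zero, and put $b_0=-\sum_{i\ge1}b_i$. If $x_i\equiv x+P_i(y)\pmod 1$ for all $i$, then $\sum_ib_ix_i$ lies in the countable set $\sum_ib_i\ZZ$. By Theorem \ref{mathe}, there is a compact set in $\RR$ of dimension one in which this never happens for distinct $x_i$. Take a compact piece of it with dimension one and diameter less than one, and project it to $\TT$.
\end{proof}

\section{Proof of Theorem \ref{Tavoid}}

The following lemma adapts the constructions of Salem and Spencer \cite{SS42} and Behrend \cite{Be46} to real coefficients. Boxes of polynomials in a real number, as used in its proof, appear in \cite{KL06}.

\begin{lemma}\label{sphere}
Let $L_0,\dots,L_q$ be real linear forms in $k+1$ variables. Suppose that, for vectors $p_0,\dots,p_k$ of equal length in any Euclidean space, the equations $L_1(p)=\dots=L_q(p)=0$ imply $L_0(p)=0$. Then for every $\eps>0$ there are a compact set $E\subset\RR$ with $\dH E>1-3\eps$ and a constant $A$ such that
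\[
|L_0(x)|\le A\max_{1\le j\le q}|L_j(x)|\qquad\text{for all }x\in E^{k+1}.
\]
\end{lemma}

\begin{proof}
Let $H_m\subset\RR$ be the additive group generated by the monomials of degree at most $m$ in the coefficients of the forms. It is free abelian, and its rank is positive and grows at most polynomially in $m$. So for some $m$, the rank of $H_{m+1}$ is at most $1+\eps$ times the rank of $H_m$.

Let $F$ be a box of side $N$ with respect to a basis of $H_m$. The set $Y=(F-F)\cup\bigcup_jL_j(F^{k+1})$ lies in a box of side $O(N)$ in $H_{m+1}$. So we can fix $N\geq2$ with $|Y|\le|F|^{1+2\eps}$. From now on, constants may depend on $F$ and on the forms, but not on the large integer $n$.

There is a set $S\subset F^n$ of vectors that are permutations of one another, and hence have equal length, with $|S|\ge|F|^n(n+1)^{-|F|}$. For $\theta$ uniform in $[0,1]^n$ and a nonzero $y\in Y^n$, the probability that $|\theta\cdot y|<\eta$ is $O(\eta)$. So we can fix $\theta$ and $\eta\sim|Y|^{-n}$ such that $|\theta\cdot y|\ge\eta$ for all nonzero $y\in Y^n$. The \emph{digits} $\theta\cdot p$, for $p\in S$, are then $\eta$-separated and have size $O(n)$.

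Let $\rho$ be a small constant multiple of $\eta/n$, and put
\[
E=\Big\{\sum_{m\ge0}(\theta\cdot p^{(m)})\rho^m:\ p^{(m)}\in S\Big\}.
\]
This self-similar set satisfies the strong separation condition. Its dimension is $\log|S|/\log(1/\rho)$, which exceeds $1-3\eps$ for large $n$.

Let $x\in E^{k+1}$, and let $p^{(m)}\in S^{k+1}$ now denote the tuple of its $m$th digit vectors. Suppose that $m$ is the first position at which $L_j(p^{(m)})\ne0$ for some $j\ge1$. Since $L_j(p^{(m)})\in Y^n$, we have $|L_j(x)|\ge\eta\rho^m/2$. By hypothesis $L_0$ vanishes at all earlier positions, so $|L_0(x)|\lesssim n\rho^m$. If there is no such position, then $L_0(x)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tavoid}(a)]
Let $i,j,l$ be the three indices, and let $a$ be the common order. There is $c\notin\{0,1\}$ such that $P_l-P_i-c(P_j-P_i)$ vanishes to order greater than $a$. Take
\[
L_0=x_j-x_i,\qquad L_1=x_l-x_i-c(x_j-x_i).
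\]
A line meets a sphere in at most two points, so Lemma \ref{sphere} applies. On a $\cP$-progression with $y$ small, we have $|L_0|\sim|y|^a$ and $|L_1|\lesssim|y|^{a+1}$. Hence for every $m\geq1$ there is a compact set $E_m$ of dimension greater than $1-1/m$ that contains no $\cP$-progression with $y\ne0$ sufficiently small.

Choose $y_0>0$ so that $|y|^d\lesssim|P_i(y)-P_j(y)|\lesssim|y|$ for all $i\ne j$ and $|y|\le y_0$. Let $s_1$ be small, and put $s_{m+1}=s_m^{d+1}$. A sufficiently short piece of $E_m$ contains no progression with $0<|y|\le y_0$. Take such a compact piece, with the same dimension as $E_m$, and translate it to a set $E_m'\subset[s_m,s_m+s_{m+1}]$. Then $E=\{0\}\cup\bigcup_mE'_m$ is compact and has dimension one.

Suppose that $E$ contains a progression with $0<|y|\le y_0$, and let $m$ be the least index for which it meets $E'_m$. The progression lies in $E'_m\cup[0,2s_{m+1}]$ and meets both parts. Hence $|y|\gtrsim s_m$, and its points are at mutual distances $\gtrsim s_m^d$. But it has at least three points, so two of them lie in the same part and are within $2s_m^{d+1}$ of each other. This is impossible if $s_1$ is small.

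If $0$ is the only common real zero of the $P_i$, then the diameter of a progression with $|y|>y_0$ is bounded below. For small $s_1$, such a progression does not fit in $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tavoid}(b)]
For each $m\in\cO(\cP)$, number the classes of $\Pi_m$ so that the class of $0$ has number $0$. Let $q_{i,m}$ be the number of the class of $i$, and put $Q_i(y)=\sum_{m\in\cO(\cP)}q_{i,m}y^m$. Then $\ord(Q_i-Q_j)=\ord(P_i-P_j)$ for $i\ne j$. The polynomials $Q_1,\dots,Q_k$ lie in a space of dimension $|\cO(\cP)|<k$. So every $\mathcal Q$-progression satisfies a fixed nontrivial linear equation, and Theorem \ref{mathe} applies.
\end{proof}

\begin{remark}\label{eight}
Lemma \ref{sphere} gives obstructions beyond Theorem \ref{Tavoid}(a). Let $P_1,\dots,P_7$ be linearly independent and congruent modulo $y^4$ to
\[
y^3,\quad y^2,\quad y^2+y^3,\quad y,\quad y+y^3,\quad y+y^2+y^3,\quad y+y^2+2y^3 .
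\]
No three of $P_0,\dots,P_7$ have pairwise differences of equal order. Take $L_0=x_1-x_0$, take $L_j=x_{2j+1}-x_{2j}-L_0$ for $j=1,2,3$, and take $L_4=x_6-x_4-x_2+x_0-L_0$. On a progression with $y$ small, $|L_0|\sim|y|^3$ and the other forms are $O(y^4)$.

Suppose that $L_1,\dots,L_4$ vanish on vectors $p_i$ of equal length, and put $u=p_1-p_0$. Then $2\langle p_{2j},u\rangle=-|u|^2$ for $j=0,1,2,3$. Hence $|u|^2=\langle p_6-p_4-p_2+p_0,u\rangle=0$. So Lemma \ref{sphere} applies, and the proof above gives a compact set of dimension one with no $\cP$-progression for small $y\neq0$.
\end{remark}

\end{document}
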